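\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\SV}{\operatorname{SV}}

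\begin{document}

\title{The arc space of a cominuscule flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E18, 14M15; Secondary 14B05, 14E15, 14F18.}
\keywords{Arc spaces, cominuscule varieties, Schubert varieties, plane
partitions, log resolutions, multiplier ideals.}

\begin{abstract}
Docampo and Nigro decomposed the arc space of the Grassmannian into irreducible
strata indexed by plane partitions. We extend their theorem to every
cominuscule flag variety. We show that the strata are the multi-contact loci of
a simple normal crossings divisor, obtained by blowing up the Schubert
varieties in order of dimension. For Grassmannians and Lagrangian Grassmannians
this gives a simultaneous log resolution of all Schubert varieties, as they
asked for, and a formula for all their multiplier ideals. In the other types
these results hold for a determinantal scheme structure, and we prove that
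they cannot be transferred to the reduced one. We also show that one constraint
has to be removed from their linear program for the log canonical threshold.
\end{abstract}

\maketitle

\section*{Introduction}

The singularities of a subvariety $Z$ of a smooth variety $X$ can be read from
the orders of contact of $Z$ with the arcs of $X$ \cite{ELM04}. To turn this
principle into a computation one needs a decomposition of the arc space
$J_\infty X$ into manageable pieces on which those orders are constant.

For Schubert varieties in the Grassmannian $G(k,n)$, such a decomposition was
found by Docampo and Nigro \cite{DN17}. Their pieces, the \emph{contact
strata}, are indexed by plane partitions. They are irreducible, their
codimension is the number of boxes, and they reduce the computation of log
canonical thresholds to linear programming. The proofs rely on planar networks.
No log resolution is constructed, and \cite[\S10]{DN17} asks for one that
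works for all Schubert varieties at once.

In this paper we construct that resolution and derive the stratification from
it. The argument uses only the root system, and it applies to all
\emph{cominuscule} flag varieties: Grassmannians, Lagrangian Grassmannians
$LG(n,2n)$, spinor varieties $OG(n,2n)$, quadrics, $E_6/P_1$ and $E_7/P_7$.
We now state the results.

\subsection*{The stratification of the arc space}

A cominuscule variety $X=G/P$ has a poset $\PP$ of \emph{boxes}, colored by the
simple roots. For $G(k,n)$ it is the $k\times(n-k)$ rectangle, colored by
diagonals. A \emph{partition} is a lower set $\lambda\subseteq\PP$, and its
maximal boxes are its \emph{corners}. Partitions index the Schubert varieties
$\Omega_\lambda$. We write $\II_\lambda$ for the ideal of $\Omega_\lambda$, and
$\langle\gamma\rangle$ for the partition whose only corner is $\gamma$.

A \emph{plane partition} is an order-reversing function
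$\beta\colon\PP\to\{0,1,\dots,\infty\}$. Let $D(\gamma)$ be the set of boxes
$\delta\succeq\gamma$ with the same color as $\gamma$, and put
\[
    |\beta|=\sum_{\delta\in\PP}\beta_\delta,
    \qquad
    h_\gamma(\beta)=\sum_{\delta\in D(\gamma)}\beta_\delta .
\]
We apply this notation to a partition $\mu$ through its indicator function
$\one_\mu$.

In Section~\ref{sec:ideals} we attach to each box $\gamma$ a determinantal
ideal $\fa_\gamma$. We let $\fa_\lambda$ be the sum of the $\fa_\gamma$ over
the corners of $\lambda$. It defines a generically reduced scheme structure on
$\Omega_\lambda$, and
\[
    \fa_\lambda=\II_\lambda
    \qquad\text{when $X=G(k,n)$ or $X=LG(n,2n)$.}
\]

\begin{theorem}\label{intro-strata}
Let $X$ be any cominuscule variety.
\begin{enumerate}
\item For every arc $\Lambda$ on $X$ there is a unique plane partition $\beta$
    such that $\ord_\Lambda(\fa_\gamma)=h_\gamma(\beta)$ for all boxes
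    $\gamma$.
\item For every plane partition $\beta$, the set $\mathcal C_\beta$ of such
    arcs is non-empty and irreducible.
\item $\codim(\mathcal C_\beta,J_\infty X)=|\beta|$.
\end{enumerate}
\end{theorem}

For $G(k,n)$ this is \cite[Theorems 0.1 and 0.3]{DN17}, with a different proof.

\subsection*{The Schubert tower}

Let $N=\dim X$ and $Y_0=X$. For $0\le d<N$, let $Y_{d+1}$ be the blow-up of
$Y_d$ along the union of the strict transforms of the $d$-dimensional Schubert
varieties. Put $Y=Y_N$. For $\mu\neq\emptyset$, let $E_\mu$ be the divisor
created by blowing up $\Omega_\mu$, and also its later strict transforms.
Following \cite{DN17}, let $\SV(X)$ be the polytope of real, non-negative,
order-reversing functions $\beta$ on $\PP$ with $|\beta|=1$. It is triangulated
by the chains of non-empty partitions.

\begin{theorem}\label{intro-tower}
Let $X$ be any cominuscule variety.
\begin{enumerate}
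\item All the centers are smooth, and $E=\sum E_\mu$ is a simple normal
    crossings divisor on $Y$. An intersection of divisors $E_\mu$ is non-empty
    exactly when the $\mu$ form a chain, and then it is irreducible. Thus the
    dual complex of $E$ is $\SV(X)$.
\item We have
    \[
        \fa_\gamma\OO_Y=\OO_Y\Big(-\sum_\mu h_\gamma(\mu)E_\mu\Big),
        \qquad
        K_{Y/X}=\sum_\mu(|\mu|-1)E_\mu .
    \]
\item Further blow-ups of intersections of boundary divisors give a
    Borel-equivariant $Y'\to X$ that is a log resolution of every
    $\fa_\lambda$. Its dual complex subdivides $\SV(X)$, and each locus
    $\{h_\gamma=h_\delta\}$ is a subcomplex.
\end{enumerate}
\end{theorem}

For $G(k,n)$ the tower and the smoothness of its centers are due to Boudhraa
\cite{Bou93}. The normal crossings property, the dual complex, and the
existence of $Y'$ are the questions left open in \cite[\S10]{DN17}.

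Our construction owes much to earlier ones. Its model is the space of complete
collineations \cite{Vai84}. The idea that a locally conical stratification can
be blown up to normal crossings is that of MacPherson and Procesi \cite{MP98},
and the conical shape of cominuscule slices is well known, see \cite{BP99}.
Genestier \cite{Gen00} used a relative version of the tower for $LG(n,2n)$ with
$n\le3$. Feigin \cite{Fei26} recently studied the blow-up of $G(k,n)$ along the
Schubert varieties of square partitions.

\subsection*{Log canonical thresholds and multiplier ideals}

Write $\II_\mu^{(m)}$ for the symbolic power, equal to $\OO_X$ if $m\le0$.

\begin{theorem}\label{intro-lct}
Let $X$ be any cominuscule variety, and let $\lambda\ne\emptyset$ have corners
$\gamma_1,\dots,\gamma_r$. For every $c>0$, the multiplier ideal of
$\fa_\lambda^c$ is
\[
    \mathcal J(\fa_\lambda^c)=
    \sum_{\substack{c_1+\dots+c_r=c\\ c_s\ge0}}\ \
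    \bigcap_{\mu\ne\emptyset}
    \II_\mu^{\,\left(\lfloor\sum_s c_s h_{\gamma_s}(\mu)\rfloor+1-|\mu|\right)}.
\]
The log canonical threshold is given by the linear program
\[
    \frac1{\lct(X,\fa_\lambda)}=
    \max_{\beta\in\SV(X)}\ \min_{s}\ h_{\gamma_s}(\beta).
\]
\end{theorem}

In particular we obtain the thresholds and multiplier ideals of all Schubert
varieties in $G(k,n)$ and $LG(n,2n)$. Multiplier ideals of generic
determinantal varieties were computed by Johnson \cite{Joh03}, and those of
symmetric and Pfaffian ones by Henriques and Varbaro \cite{HV16}.

For $G(k,n)$ the linear program above appears in the proof of
\cite[Theorem 0.5]{DN17}. The statement of that theorem restricts it further,
to the subspace $H_\lambda$ where all the $h_{\gamma_s}$ agree. This
restriction can change the answer (Proposition~\ref{correction}).

\subsection*{Reduced Schubert varieties in the other types}

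One would like to replace $\fa_\lambda$ by $\II_\lambda$ in every type. This is
not possible.

\begin{theorem}\label{intro-reduced}
The orders of contact with the reduced Schubert varieties are constant on all
contact strata if and only if $X$ is a Grassmannian or a Lagrangian
Grassmannian. Moreover, $OG(9,18)$ contains a Schubert variety whose log
canonical threshold is not computed by the valuation of any contact stratum.
\end{theorem}

We can still treat the spinor Schubert varieties given by one condition. Let
$F_q$ be the Borel-stable isotropic subspace of dimension $q$.

\begin{theorem}\label{intro-spinor}
Let $1\le r\le q<n$, and let
$\Omega=\{L\in OG(n,2n)\mid\dim L\cap F_q\ge r\}$, with its reduced structure.
Then
\[
    \lct(OG(n,2n),\Omega)=\min_{r\le s\le q}\ \min\left\{
    \frac{2\binom s2+s(n-q)}{s-r+1},\
    \frac{\binom s2+s(n-q)}{\lceil (s-r+1)/2\rceil}\right\}.
\]
\end{theorem}

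We do not determine the thresholds of the reduced spinor Schubert varieties
with several corners, nor those in types $E_6$ and $E_7$. There we only get
$\lct(\fa_\lambda)\le\lct(\II_\lambda)\le|\lambda|$. In a quadric the threshold
of a reduced Schubert variety is its codimension, as one sees from its
equations.

\section{Cominuscule varieties and their Schubert varieties}

\label{sec:cominuscule}

In this section we fix notation and describe the transversal slices to the
Schubert cells.

\subsection*{Basic conventions}

We work over $\C$. Let $G$ be simple and simply connected, with maximal torus
$T$, opposite Borel subgroups $B=TU$ and $B^-=TU^-$, simple roots $\alpha_i$,
simple reflections $s_i$, and fundamental weights $\omega_i$. Let $\eta$ be a
fundamental coweight that pairs with every root to $0$ or $\pm1$. Let
$P\supset B$ be the parabolic subgroup whose roots pair non-negatively with
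$\eta$. Put $X=G/P$, with base point $o$.

We repeatedly use the following consequence of Borel's fixed point theorem.
\begin{equation}\label{eq:borel}
\parbox{0.82\textwidth}{If an open subset of a projective $B$-variety contains
all the $B$-fixed points, then its $B$-translates cover the variety.}
\end{equation}
Indeed, the complement of their union is closed, $B$-stable, and without fixed
points.

\subsection*{Partitions}

The boxes are the roots in $\PP=\{\gamma\mid\langle\gamma,\eta\rangle=1\}$. We
write $\gamma\preceq\delta$ if $\gamma-\delta$ is a sum of simple roots, so the
highest root is the smallest box. Two boxes in a covering relation differ by a
simple root.

The following facts are standard, see \cite{Pro84,BS16}. The map
$u\mapsto\{\gamma\in\PP\mid u\gamma>0\}$ is a bijection from the minimal coset
representatives for $P$ in the Weyl group onto the partitions. Write
$u_\lambda$ for the element with image $\lambda$, and $\dot u_\lambda\in G$ for
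a lift. The Schubert cell $\Omega^\circ_\lambda=Bu_\lambda o$ has codimension
$|\lambda|$, and its closure $\Omega_\lambda$ lies in $\Omega_\nu$ exactly when
$\nu\subseteq\lambda$. If $\gamma$ is a corner of $\lambda$, then
$u_\lambda\gamma$ is a simple root $\alpha_i$, and
\begin{equation}\label{eq:cover}
    u_{\lambda\setminus\gamma}=s_iu_\lambda=u_\lambda s_\gamma .
\end{equation}

\begin{lemma}\label{two-corners}
If $\gamma\ne\delta$ are corners of $\lambda$, then the root subgroups of
$\pm\gamma$ commute with those of $\pm\delta$, and
$u_{\lambda\setminus\delta}\,\gamma=u_\lambda\gamma$.
\end{lemma}

\begin{proof}
The sum $\gamma+\delta$ is not a root, since it pairs to $2$ with $\eta$. The
difference is not a root, since $u_\lambda$ sends it to a difference of simple
roots. So the subgroups commute and $s_\delta\gamma=\gamma$.
\end{proof}

A partition with corner $\gamma$ can be reduced to $\langle\gamma\rangle$ by
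removing other corners one at a time. So the simple root $u_\lambda\gamma$
depends only on $\gamma$. It is the \emph{color} of $\gamma$. Incomparable
boxes are corners of a common partition, so they have different colors. Hence
the boxes of each color form a chain.

For $LG(n,2n)$ the boxes are the roots $\varepsilon_a+\varepsilon_b$, written
$(a,b)$, with $a\le b\le n$. They are ordered componentwise and colored by
diagonals. For $OG(n,2n)$ the same holds with $a<b$, except that the boxes
$(a,a+1)$ alternate between the two spin colors.

\subsection*{Slices}

Choose root vectors $e_\gamma\in\mathfrak g_{-\gamma}$ for $\gamma\in\PP$. They
span an abelian subalgebra $V\simeq T_oX$. Write $V=V_\lambda\oplus
V'_\lambda$, where $V_\lambda$ is spanned by the $e_\gamma$ with
$\gamma\in\lambda$ and $V'_\lambda$ by the others. The map
\[
    \varphi_\lambda\colon V_\lambda\to X,
    \qquad \xi\mapsto\dot u_\lambda\exp(\xi)\,o
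\]
is an isomorphism onto the opposite cell $U^-u_\lambda o$. We take
$\dot u_\PP=1$, and identify $V$ with the opposite big cell through
$\varphi_\PP$.

Let $\fa\subseteq\OO_X$ be a $B$-stable ideal, and let $\fa|_\lambda$ be its
pull-back to $V_\lambda$. This ideal is homogeneous, because $T$ contains
elements acting on $V_\lambda$ by arbitrary dilations. The formula for
$\varphi_\lambda$ also defines an open embedding of all of $V$. Since
$\dot u_\lambda\exp(V'_\lambda)\dot u_\lambda^{-1}\subset B$, in this chart
$\fa$ is the extension of $\fa|_\lambda$ to $V_\lambda\times V'_\lambda$.
In particular, the cone $Z_{\nu,\lambda}=\varphi_\lambda^{-1}(\Omega_\nu)$ is
empty unless $\nu\subseteq\lambda$, and $Z_{\lambda,\lambda}$ is the reduced
origin.

\section{Determinantal ideals}

\label{sec:ideals}

In this section we define the ideals $\fa_\gamma$. Their key property is that
on every slice they are generated in a single degree.

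\begin{definition}
Let $\gamma$ have color $\alpha_i$, and let $r=|D(\gamma)|$. Let $M$ be the
irreducible representation with highest weight $\omega_i$ and highest weight
vector $w$. The \emph{depth} of a weight $\omega$ is
$\langle\omega_i-\omega,\eta\rangle$. The weight spaces of depth less than $r$
span a $P$-submodule $M_{<r}$. The rule $g\mapsto g^{-1}w \bmod M_{<r}$ defines
a section of the vector bundle $G\times^P(M/M_{<r})$. We let $\fa_\gamma$ be
the ideal of its zero scheme. It is $B$-stable, since $w$ is a $B$-eigenvector.
\end{definition}

\begin{lemma}\label{single-degree}
The ideal $\fa_\gamma|_\lambda$ is non-zero and is generated by forms of degree
$h_\gamma(\lambda)$. The zero set of $\fa_\lambda$ is $\Omega_\lambda$, and
$\fa_\lambda=\II_\lambda$ near $\Omega^\circ_\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:cover}, removing a corner $\delta$ from $\lambda$ subtracts
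$\delta$ from $u_\lambda^{-1}\omega_i$ if $\delta$ has color $\alpha_i$, and
changes nothing otherwise. So the depth $m$ of $w_\lambda=\dot u_\lambda^{-1}w$
is the number of boxes of color $\alpha_i$ outside $\lambda$. These are the $m$
largest boxes of that color, so $h:=h_\gamma(\lambda)=\max\{r-m,0\}$.

On the slice, the section is the class of $\exp(-\xi)w_\lambda$, whose
component of depth $m+j$ is $(-\xi)^jw_\lambda/j!$. Hence $\fa_\gamma|_\lambda$
is generated by the coordinates of the vectors $\xi^jw_\lambda$ with $j\ge h$,
and therefore by the coordinates of $\xi^hw_\lambda$. For $\lambda=\emptyset$
we get the unit ideal. So $\fa_\gamma\ne0$, and all the $\fa_\gamma|_\lambda$
are non-zero.

We see that $\fa_\gamma$ vanishes at $u_\mu o$ exactly when $h_\gamma(\mu)>0$,
that is, when $\gamma\in\mu$. So the zero set of $\fa_\lambda$ is
$\Omega_\lambda$. Finally, $h_\gamma(\lambda)=1$ for each corner $\gamma$ of
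$\lambda$. Thus $\fa_\lambda|_\lambda$ is generated by linear forms whose only
common zero is the origin, and it is the maximal ideal.
\end{proof}

\begin{proposition}\label{types-AC}
If $X=G(k,n)$ or $X=LG(n,2n)$, then $\fa_\lambda=\II_\lambda$ for all
$\lambda$.
\end{proposition}

\begin{proof}
By \eqref{eq:borel} it is enough to compare the two ideals on $V$. Let $f_j$ be
the standard basis, let $F_q=\langle f_1,\dots,f_q\rangle$, and let $L_0$ be
the subspace corresponding to $o$. For the color $\alpha_q$ we have
$w=f_1\wedge\dots\wedge f_q$. Up to constants, the coordinates of $\xi^rw$ are
the minors of size $r$ of the block of $\xi$ that maps $F_q\cap L_0$ to the
quotient of the ambient space by $F_q+L_0$.

For $G(k,n)$ these minors generate the ideal of the Schubert variety of a
rectangle, and $\II_\lambda$ is the sum of these ideals over the corners
\cite[\S2]{DN17}.

For $LG(n,2n)$ they are minors in the first $q$ columns, or equivalently rows,
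of a symmetric matrix. So $\fa_\lambda$ is the restriction to $LG(n,2n)$ of the
ideal of a Schubert variety of $G(n,2n)$, the one whose diagram is the union of
$\lambda$ and its transpose. Symplectic Schubert varieties are the
scheme-theoretic intersections of the symplectic flag variety with the
corresponding Schubert varieties of type $A$ \cite[\S6.1.1]{LR08}. Hence this
restriction is $\II_\lambda$.
\end{proof}

\section{The Schubert tower}

\label{sec:tower}

The goal of this section is to prove parts (1) and (2) of
Theorem~\ref{intro-tower}. We cover each $Y_d$ by translates of explicit affine
charts.

\subsection*{Removing a corner}

The next lemma plays the role of one step of Gaussian elimination.

\begin{lemma}\label{elimination}
Let $\gamma$ be a corner of $\lambda$, and put
$\lambda'=\lambda\setminus\gamma$. There are an action $\tau_c$ of the additive
group on $V_{\lambda'}$ and a morphism $g\colon\Gm\to B$ such that, for
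$a\ne0$,
\[
    \tau_c(a\zeta)=a\,\tau_{ac}(\zeta),
    \qquad
    \varphi_\lambda(ae_\gamma+\zeta)=g(a)\,\varphi_{\lambda'}(\tau_{1/a}\zeta).
\]
Each $\tau_c$ fixes the origin, and its differential there is the identity.
\end{lemma}

\begin{proof}
Parametrize the root subgroups so that $x_{-\gamma}(a)=\exp(ae_\gamma)$ and
\[
    x_{-\gamma}(a)=x_\gamma(1/a)\,m(a)\,x_\gamma(1/a),
\]
where $m(a)$ represents $s_\gamma$. This is a computation in $SL_2$. Since
$u_{\lambda'}\gamma<0$, the subgroup
$\dot u_{\lambda'}x_\gamma(c)\dot u_{\lambda'}^{-1}$ lies in $U^-$ and
preserves the image of $\varphi_{\lambda'}$. So we can define $\tau_c$ by
\[
    x_\gamma(c)\exp(\zeta)\,o=\exp(\tau_c\zeta)\,o .
\]
Conjugating by an element of $T$ on which all boxes take the value $1/a$ gives
the first identity. Letting $a\to0$ in it gives the last assertion.

Since $u_\lambda\gamma>0$, we have $\dot u_\lambda x_\gamma(1/a)\in
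U\dot u_\lambda$. By \eqref{eq:cover} we have $\dot u_\lambda m(a)\in
T\dot u_{\lambda'}$. Therefore
$\dot u_\lambda x_{-\gamma}(a)=g(a)\,\dot u_{\lambda'}\,x_\gamma(1/a)$ with
$g(a)\in B$. Applying this to $\exp(\zeta)o$ gives the second identity.
\end{proof}

Consider the morphism
\[
    \epsilon_\gamma\colon\A^1\times V_{\lambda'}\to V_\lambda,
    \qquad
    \epsilon_\gamma(a,\zeta)=a\,(e_\gamma+\tau_{-1}\zeta).
\]
Since $\tau_{-1}$ is an automorphism, this is a chart of the blow-up of the
origin of $V_\lambda$. It is centered at $[e_\gamma]$, and the exceptional
divisor is $\{a=0\}$. We have $\tau_{1/a}(a\,\tau_{-1}\zeta)=a\zeta$, so
\begin{equation}\label{eq:one-step}
    \varphi_\lambda(\epsilon_\gamma(a,\zeta))=g(a)\,\varphi_{\lambda'}(a\zeta)
    \qquad\text{for $a\ne0$.}
\end{equation}

\subsection*{Charts}

A \emph{path} is a sequence $\pi=(\gamma_1,\dots,\gamma_d)$ in which $\gamma_j$
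is a corner of $\lambda_{j-1}$, where $\lambda_0=\PP$ and
$\lambda_j=\lambda_{j-1}\setminus\gamma_j$. We say that it \emph{ends} at
$\lambda_d$. Put $\mathcal U_\pi=\A^d\times V_{\lambda_d}$, with coordinates
$(z_1,\dots,z_d,\zeta)$ and origin $y_\pi$.

We define $\psi_\pi\colon\mathcal U_\pi\to X$ recursively. For the empty path
it is $\varphi_\PP$, and
$\psi_{\pi\gamma}(z,a,\zeta)=\psi_\pi(z,\epsilon_\gamma(a,\zeta))$. From
\eqref{eq:one-step} and the identity
$b\,\epsilon_\gamma(a,\zeta)=\epsilon_\gamma(ba,\zeta)$ we get morphisms
$g_\pi\colon\Gm^d\to B$ with
\begin{equation}\label{eq:chart}
    \psi_\pi(z,\zeta)=g_\pi(z)\,\varphi_{\lambda_d}(z_1\cdots z_d\,\zeta)
    \qquad\text{for $z\in\Gm^d$.}
\end{equation}

\begin{proposition}\label{charts}
Let $0\le d\le N$. For each path $\pi$ of length $d$, ending at $\lambda$, the
map $\psi_\pi$ lifts to an open embedding $\mathcal U_\pi\subset Y_d$. Moreover:
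\begin{enumerate}
\item The divisor $E_{\lambda_{j-1}}$ has equation $z_j$ in $\mathcal U_\pi$,
    for $1\le j\le d$. The other divisors $E_\mu\subset Y_d$ miss
    $\mathcal U_\pi$.
\item If $\dim\Omega_\nu\ge d$, the strict transform of $\Omega_\nu$ meets
    $\mathcal U_\pi$ in $\A^d\times Z_{\nu,\lambda}$.
\item The $B$-fixed points of $Y_d$ are the points $y_\pi$.
\item Identify the normal space at $y_\pi$ to the strict transform of
    $\Omega_\lambda$ with $V_\lambda$ using the chart. Then $B$ acts on it as
    on $T_oX/V'_\lambda$, twisted by a character.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $d=0$ is clear. Assume the statement for some $d<N$. By (2), the next
center meets $\mathcal U_\pi$ in $\A^d\times\{0\}$. So $Y_{d+1}$ contains the
product of $\A^d$ with the blow-up of the origin of $V_\lambda$. The maps
$\epsilon_\gamma$ give the charts $\mathcal U_{\pi\gamma}$, and (1) follows.

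For (2), the complement of the divisors $E_\mu$ in $\mathcal U_{\pi\gamma}$ is
$\Gm^{d+1}\times V_{\lambda'}$, where $\lambda'=\lambda\setminus\gamma$. Since
$\Omega_\nu$ is $B$-stable and $Z_{\nu,\lambda'}$ is a cone, \eqref{eq:chart}
shows that the inverse image of $\Omega_\nu$ in this open set is
$\Gm^{d+1}\times Z_{\nu,\lambda'}$. Now take the closure.

A $B$-fixed point of $Y_{d+1}$ lies over some $y_\pi$. So it is a $B$-stable
line in the normal space $\mathcal N$ described in (4). The weights of
$\mathcal N$ are distinct, so this line is spanned by some $e_\gamma$. For a
positive root $\alpha$, the bracket $[\mathfrak g_\alpha,e_\gamma]$ is non-zero
in $T_oX/V'_\lambda$ exactly when $\gamma-\alpha\in\lambda$. Hence the stable
lines are those for which $\gamma$ is a corner. This proves (3).

Finally, the fiber $\mathbb P(\mathcal N)$ meets $\mathcal U_{\pi\gamma}$ in
$\{0\}\times V_{\lambda'}$. Its tangent space at $y_{\pi\gamma}$ is $B$-stable
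and complementary to that of $\A^{d+1}\times\{0\}$. So the new normal space is
$\operatorname{Hom}(\C e_\gamma,\mathcal N/\C e_\gamma)$ as a $B$-module. This
identification respects coordinates, because $\tau_{-1}$ is tangent to the
identity. This proves (4).
\end{proof}

\begin{lemma}\label{total-transform}
For any box $\gamma$ and any path $\pi$ of length $d$,
\[
    \fa_\gamma\,\OO_{\mathcal U_\pi}=
    z_1^{h_\gamma(\lambda_0)}\cdots z_d^{h_\gamma(\lambda_{d-1})}\cdot
    \fa_\gamma|_{\lambda_d}\,\OO_{\mathcal U_\pi}.
\]
\end{lemma}

\begin{proof}
It is enough to remove one corner $\delta$ from a partition $\lambda$. By
Lemma~\ref{single-degree}, the ideal $\fa_\gamma|_\lambda$ is generated by
forms $f$ of degree $h=h_\gamma(\lambda)$. They satisfy
$f(\epsilon_\delta(a,\zeta))=a^hf(\epsilon_\delta(1,\zeta))$. By
\eqref{eq:one-step} and $B$-stability, the polynomials
$f(\epsilon_\delta(1,\zeta))$ generate $\fa_\gamma|_{\lambda\setminus\delta}$.
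\end{proof}

\subsection*{Pivots}

On the chart $\mathcal U_\pi$, put
\[
    b_{\gamma_j}=z_1\cdots z_j\quad(1\le j\le d),
    \qquad
    \sigma=z_1\cdots z_d\,\zeta .
\]
We call the rational functions $b_\gamma$ the \emph{pivots}.

\begin{lemma}\label{pivots}
As rational functions on $X$, the pivots and $\sigma$ depend only on the end of
$\pi$. They are homogeneous of degree $1$ on $V$.
\end{lemma}

\begin{proof}
Consider the rational maps $\sigma_\gamma(ae_\gamma+\zeta)=\tau_{1/a}\zeta$.
They are homogeneous of degree $1$, and
$\sigma_\gamma(\epsilon_\gamma(a,\zeta))=a\zeta$. So
$\sigma=\sigma_{\gamma_d}\cdots\sigma_{\gamma_1}$ on $V$, and $b_{\gamma_j}$ is
the $e_{\gamma_j}$-coordinate of $\sigma_{\gamma_{j-1}}\cdots\sigma_{\gamma_1}$.

Two paths with the same end are related by exchanges of consecutive
incomparable boxes. Two such boxes $\gamma,\delta$ are corners of the same
partition $\lambda$. Put $\lambda''=\lambda\setminus\{\gamma,\delta\}$, and let
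$\xi=ae_\gamma+a'e_\delta+\zeta$ with $\zeta\in V_{\lambda''}$. By
Lemma~\ref{two-corners}, $x_\gamma(1/a)$ commutes with $x_{-\delta}(a')$. It
also preserves $\exp(V_{\lambda''})o$, because $u_{\lambda''}\gamma<0$. So the
$e_\delta$-coordinate of $\sigma_\gamma(\xi)$ is still $a'$, and
\[
    \exp(\sigma_\delta\sigma_\gamma\xi)\,o=
    x_\delta(1/a')\,x_\gamma(1/a)\exp(\zeta)\,o .
\]
The right hand side is symmetric in $\gamma$ and $\delta$.
\end{proof}

Let $Y^\nu$ be the strict transform of $\Omega_\nu$ in $Y_d$, where
$d=\dim\Omega_\nu$. In particular $Y^\emptyset=Y$.

\begin{proposition}\label{snc}
The varieties $Y^\nu$ of a given dimension are smooth and disjoint. The
divisors $E_\mu\cap Y^\nu$, for $\mu\supsetneq\nu$, have simple normal
crossings, and the complement of their union maps isomorphically onto
$\Omega^\circ_\nu$. An intersection of these divisors is non-empty exactly when
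the $\mu$ form a chain, and then it is irreducible.
\end{proposition}

\begin{proof}
By \eqref{eq:borel} and Proposition~\ref{charts}, the translates of the charts
cover $Y_d$. The variety $Y^\nu$ meets $\mathcal U_\pi$ only if $\pi$ ends at
$\nu$, and then it does so in $\A^d\times\{0\}$. This gives smoothness,
disjointness and normal crossings. Away from the $E_\mu$, the map $Y_d\to X$ is
an isomorphism onto the complement of the Schubert varieties of dimension less
than $d$. This identifies the complement of the boundary with
$\Omega^\circ_\nu$.

Let $S$ be a set of partitions strictly containing $\nu$, and let $E_S$ be the
corresponding intersection in $Y^\nu$. It is smooth. Each of its components is
$B$-stable, so it contains some $y_\pi$. Now $y_\pi\in E_S$ exactly when $\pi$
ends at $\nu$ and $S\subseteq\{\lambda_0,\dots,\lambda_{d-1}\}$. Such a path
exists if and only if $S$ is a chain.

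In the chart of such a path, $E_S$ is a coordinate subspace. Its generic point
is the center of the monomial valuation on $\Omega_\nu$ that gives $z_j$ the
value $1$ if $\lambda_{j-1}\in S$, and $0$ otherwise. In terms of the pivots,
this is the monomial valuation with
\[
    v(b_\gamma)=\#\{\mu\in S\mid\gamma\in\mu\}\qquad(\gamma\notin\nu).
\]
By Lemma~\ref{pivots} it does not depend on $\pi$. So $E_S$ has a single
component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-tower}, parts (1) and (2)]
Part (1) is contained in Proposition~\ref{snc}. The formula for
$\fa_\gamma\OO_Y$ holds on the charts by Lemma~\ref{total-transform}, and so
everywhere by \eqref{eq:borel}. The blow-ups that precede the one creating
$E_\mu$ are isomorphisms over the generic point of $\Omega_\mu$. So $E_\mu$
gives the order of vanishing along $\Omega_\mu$, and its discrepancy is
$|\mu|-1$.
\end{proof}

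\section{A decomposition of the arc space}

\label{sec:strata}

We now identify the contact strata with multi-contact loci on the varieties
$Y^\nu$.

\begin{proof}[Proof of Theorem~\ref{intro-strata}]
Let $\Lambda$ be an arc whose generic point lies in $\Omega^\circ_\nu$. It
lifts uniquely to $Y^\nu$. The lift has a finite order of contact $m_\mu$ with
$E_\mu$ for each $\mu\supsetneq\nu$, and the $\mu$ with $m_\mu>0$ form a chain.
Put
\begin{equation}\label{eq:floors}
    \beta=\infty\cdot\one_\nu+\sum_\mu m_\mu\one_\mu .
\end{equation}
Every plane partition has a unique expression of this form, given by its level
sets. By Lemma~\ref{total-transform} and \eqref{eq:borel}, the ideal
$\fa_\gamma\OO_{Y^\nu}$ is zero if $\gamma\in\nu$, and it is the ideal of
$\sum h_\gamma(\mu)E_\mu$ otherwise. In both cases
$\ord_\Lambda(\fa_\gamma)=h_\gamma(\beta)$.

These numbers determine $\beta$. Indeed, $\beta_\gamma$ is infinite exactly
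when $h_\gamma(\beta)$ is, and the finite entries are recovered by taking
differences along each color. This proves (1).

It follows that $\mathcal C_\beta$ is the image of the set of arcs on $Y^\nu$
with orders of contact $(m_\mu)$. This set is a locally trivial fibration, with
irreducible fibers, over an open subset of an intersection of boundary
divisors. By Proposition~\ref{snc} it is non-empty and irreducible, which
proves (2).

If $\nu=\emptyset$, the change of variables formula \cite[Theorem 2.1]{ELM04}
shows that the image has codimension $\sum m_\mu(k_\mu+1)$, where $k_\mu$ is
the discrepancy of $E_\mu$. This equals $\sum m_\mu|\mu|=|\beta|$. If
$\nu\ne\emptyset$, then $\mathcal C_\beta\subset J_\infty\Omega_\nu$ has
infinite codimension.
\end{proof}

\subsection*{Schubert valuations}

Let $\beta$ be finite. The generic arc of $\mathcal C_\beta$ defines the
monomial valuation on $(Y,E)$ with weights $m_\mu$. We denote it by $v_\beta$
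and, as in \cite{DN17}, call it a \emph{Schubert valuation}. It is the monomial
valuation in the pivots with $v_\beta(b_\gamma)=\beta_\gamma$. Writing $A$ for
the log discrepancy, we have
\begin{equation}\label{eq:valuation}
    A(v_\beta)=|\beta|,
    \qquad
    v_\beta(\fa_\gamma)=h_\gamma(\beta).
\end{equation}

\begin{remark}
Let $\mathfrak d=\prod\fa_\gamma$, where $\gamma$ runs over the smallest box of
each color. The corresponding sets $D(\gamma)$ partition $\PP$, so
$\mathfrak d\OO_Y=\OO_Y(-K_{Y/X}-E)$. Thus $(X,\mathfrak d)$ is log canonical,
$(Y,E)$ is a crepant dlt model of it, and its log canonical places are exactly
the Schubert valuations.
\end{remark}

\section{Log canonical thresholds}

\label{sec:lct}

In this section we finish the resolution and use it to compute invariants.

\subsection*{Log resolutions}

\begin{proof}[Proof of Theorem~\ref{intro-tower}, part (3)]
The ideal $(\fa_\gamma+\fa_\delta)\OO_Y$ is the sum of the ideals of two
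divisors supported on $E$. Such an ideal becomes invertible after finitely many
blow-ups along intersections of two boundary divisors \cite{Gow05}. Do this for
each pair $\gamma,\delta$ in turn, and call the result $Y'$. The centers are
$B$-stable, and each blow-up is a stellar subdivision of the dual complex.

At every point of $Y'$, the local generators of the ideals $\fa_\gamma\OO_{Y'}$
are totally ordered by divisibility. So every $\fa_\lambda\OO_{Y'}$ is
invertible. For the same reason $h_\gamma-h_\delta$ does not change sign on any
simplex, and so its zero set is a subcomplex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-lct}]
By parts (1) and (2) of Theorem~\ref{intro-tower}, $Y$ is a log resolution of
$\prod_s\fa_{\gamma_s}^{c_s}$. So a function lies in the multiplier ideal of
this product exactly when, for every $\mu$, its order along $\Omega_\mu$ is at
least
\[
    \Big\lfloor\sum_s c_sh_{\gamma_s}(\mu)\Big\rfloor-(|\mu|-1).
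\]
The first formula now follows from the summation theorem \cite{Tak06,JM08},
which states that $\mathcal J((\sum\fa_s)^c)$ is the sum of the ideals
$\mathcal J(\prod\fa_s^{c_s})$ over all $c_s\ge0$ with $\sum c_s=c$.

The boundary divisors of $Y'$ give Schubert valuations, and one of them
computes the threshold. Every non-trivial Schubert valuation gives an upper
bound for it. By \eqref{eq:valuation}, the threshold is therefore the minimum
of $|\beta|/\min_sh_{\gamma_s}(\beta)$ over non-zero finite $\beta$. This ratio
is homogeneous and the linear program is rational, so the second formula
follows.
\end{proof}

\subsection*{The case of one corner}

\begin{corollary}\label{one-corner}
For every box $\gamma$,
\[
    \lct(X,\fa_\gamma)=\min_{\delta\in D(\gamma)}
    \frac{|\langle\delta\rangle|}{h_\gamma(\langle\delta\rangle)} .
\]
In particular, the Schubert variety of $LG(n,2n)$ with the single corner
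$(a,b)$ has threshold
\[
    \min_{0\le s\le n-b}\ \frac{(a+s)(b+s)-\binom{a+s}2}{s+1}.
\]
\end{corollary}

\begin{proof}
The linear function $h_\gamma$ is maximized at a vertex $\one_\mu/|\mu|$ of
$\SV(X)$. If $\delta$ is the largest box of $D(\gamma)\cap\mu$, then
$\langle\delta\rangle\subseteq\mu$ has the same value of $h_\gamma$.
\end{proof}

For $G(k,n)$ this is the determinantal formula of \cite{Joh03,Doc13,DN17}.

\subsection*{Linear programming}

Recall that $H_\lambda$ is the subspace on which the functions $h_\gamma$
agree, for $\gamma$ a corner of $\lambda$. The maximum in
Theorem~\ref{intro-lct} need not be attained there.

\begin{proposition}\label{correction}
Let $X=G(33,39)$ and $\lambda=(5,5,3,2^{26})$. Then
$\lct(X,\Omega_\lambda)=45$, but the maximum of $\min_sh_{\gamma_s}$ on
$\SV(X)\cap H_\lambda$ is strictly less than $1/45$.
\end{proposition}

\begin{proof}
Here $\PP$ is the $33\times6$ rectangle. The corners of $\lambda$ are $(2,5)$,
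$(3,3)$ and $(29,2)$. Let $h_1,h_2,h_3$ be the corresponding functions. On
partitions they are at most $2$, $4$ and $5$, respectively. We claim that every
non-empty partition $\mu$ satisfies
\[
    |\mu|\ge9\,h_1(\mu)+36\,h_3(\mu),
\]
with equality only for $\mu=(6,6,6)$ and $\mu=\PP$.

Put $g=h_3(\mu)$. If $g=0$, note that $h_1=1$ forces $|\mu|\ge10$, and $h_1=2$
forces $\mu\supseteq(6,6,6)$. If $g\ge1$, then $\mu$ contains the
$(28+g)\times(1+g)$ rectangle, so $|\mu|-36g\ge g^2-7g+28\ge16$. This settles
the case $h_1\le1$. If $h_1=2$ there are $3(5-g)$ more boxes, so
$|\mu|-36g\ge(g-5)^2+18$. The claim follows.

Decomposing $\beta$ into level sets gives $|\beta|\ge45\min_sh_s(\beta)$.
Equality requires that $\beta$ be a combination of $\one_\PP$ and
$\one_{(6,6,6)}$ with $h_1(\beta)=h_3(\beta)$. So $\beta$ must be proportional
to $2\cdot\one_\PP+3\cdot\one_{(6,6,6)}$. This plane partition has
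$|\beta|=450$ and $(h_1,h_2,h_3)=(10,11,10)$. Hence the threshold is $45$, and
the unique optimal point is not in $H_\lambda$.
\end{proof}

\section{Reduced Schubert varieties in the other types}

\label{sec:reduced}

In this section we prove Theorems~\ref{intro-reduced} and~\ref{intro-spinor}.

\subsection*{Quadrics as slices}

\begin{proof}[Proof of Theorem~\ref{intro-reduced}, first assertion]
One direction follows from Proposition~\ref{types-AC} and
Theorem~\ref{intro-strata}. For the other, assume that $X$ is neither a
Grassmannian nor a Lagrangian Grassmannian. Then $X$ is a quadric of dimension
at least $5$, or $OG(n,2n)$ with $n\ge4$, or $E_6/P_1$, or $E_7/P_7$.

In each case there is a standard Levi subgroup $G'$ whose orbit $Q$ through the
$B^-$-fixed point is a quadric of dimension at least $5$. In the first case
take $G'=G$. In the others take a subdiagram of type $D_4$, $D_5$ or $D_6$,
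respectively, containing the node that defines the stabilizer of that point.

The orbit $Q$ is $B^-$-stable, so its open cell is a slice
$\varphi_\lambda(V_\lambda)$, and the root coordinates are the usual affine
coordinates on this cell. For $\nu\subseteq\lambda$, the Richardson variety
$\Omega_\nu\cap Q$ is reduced and irreducible of codimension $|\nu|$ in $Q$
\cite[\S1.3]{Bri05}. It is $(B\cap G')$-stable, so it is a Schubert variety of
$Q$. On $V_\lambda$, the one of codimension $1$ is defined by a non-degenerate
quadratic form $f$. Since $\dim Q\ge5$, the one of codimension $2$ has ideal
$(x,f)$ for a linear form $x$.

Let $\xi\in V_\lambda$ with $f(\xi)\ne0$. Then $\varphi_\lambda(\xi)$ lies in
the open Schubert cell, where all the $\fa_\gamma$ are trivial. By
Lemma~\ref{single-degree}, the arc $\varphi_\lambda(t\xi)$ has order
$h_\gamma(\lambda)$ along $\fa_\gamma$. So it belongs to
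$\mathcal C_{\one_\lambda}$. Its order along $(x,f)$ is $1$ if $x(\xi)\ne0$ and
$2$ if $x(\xi)=0$, and both cases occur.
\end{proof}

\subsection*{Spinor varieties}

From now on $X=OG(n,2n)$, and $V$ is the space of skew matrices $(x_{ab})$.
Write $[q]=\{1,\dots,q\}$. The spinor coordinates $p_K$ and the $T$-fixed
points are indexed by the even subsets $K\subseteq[n]$. On $V$ we have
$p_K/p_\emptyset=\Pf_K$, the Pfaffian with indices in $K$. The fixed point $K$
meets $F_q$ in dimension $q-|K\cap[q]|$. The ideal of a Schubert variety is
generated by the spinor coordinates that vanish on it \cite{Ses78}.

\begin{proof}[Proof of Theorem~\ref{intro-reduced}, second assertion]
Let $n=9$, and let $\Omega$ be the Schubert variety given by
$\dim L\cap F_9\ge7$ and $\dim L\cap F_2\ge1$. On $V$ its ideal $\II$ is
generated by $x_{12}$ and the Pfaffians of size $4$. The monomial valuation
that gives weight $2$ to $x_{12}$ and weight $1$ to the other $35$ entries
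shows that
\[
    \lct(X,\Omega)\le 37/2 .
\]
We will show that $|\beta|\ge\frac{93}5\,v_\beta(\II)$ for every finite
$\beta$. Since $93/5>37/2$, this is enough. Write $\beta=m\one_\PP+\beta'$,
where $m=\beta_{(8,9)}$ is the smallest entry.

The Pfaffians of size $4$ generate $\fa_{(6,7)}$, and
$D((6,7))=\{(6,7),(8,9)\}$. The partition $\langle(6,7)\rangle$ has $21$ boxes.
Hence
\begin{equation}\label{eq:first}
    v_\beta(\II)\le2m+\beta'_{(6,7)}\le2m+|\beta'|/21 .
\end{equation}

Next, $x_{12}$ is a homogeneous Laurent polynomial of degree $1$ in the pivots,
so $v_\beta(x_{12})=m+v_{\beta'}(x_{12})$. The vector fields coming from the
Lie algebra of $B$ are tangent to $E$, so they do not decrease $v_{\beta'}$.
For $3\le j<l$, the one attached to the root $\varepsilon_j+\varepsilon_l$
sends $x_{12}$ to $\pm(x_{1j}x_{2l}-x_{1l}x_{2j})$. Therefore
$v_{\beta'}(x_{12})=v_{\beta'}(J)$, where $J$ is generated by $x_{12}$ and the
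maximal minors of a generic $2\times7$ matrix in other variables. These minors
have threshold $6$ by Corollary~\ref{one-corner}, so $\lct(J)=7$. Hence
\begin{equation}\label{eq:second}
    v_\beta(\II)\le m+v_{\beta'}(J)\le m+|\beta'|/7 .
\end{equation}
Adding $87/5$ times \eqref{eq:first} to $6/5$ times \eqref{eq:second} gives
$\frac{93}5\,v_\beta(\II)\le36m+|\beta'|=|\beta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-spinor}]
For $0\le j\le q$, let $I_j$ be the ideal generated by the $p_K$ with
$|K\cap[q]|\ge j$. The ideal of $\Omega$ is $I_k$, where $k=q-r+1$. Let $c$ be
the minimum in the statement.

\smallskip
\emph{Upper bound.} Fix $r\le s\le q$. Let $K_0$ be $\{s+1,\dots,q\}$, with $n$
added if this is needed to make it even. The chart centered at $K_0$ consists
of skew matrices $(y_{ab})$, with $p_K/p_{K_0}=\pm\Pf_{K\triangle K_0}(y)$. If
$|K\cap[q]|\ge k$, then $K\triangle K_0$ has at least $s-r+1$ more elements in
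$[s]$ than in $[q]\setminus[s]$. So in every term of its Pfaffian, at least
$s-r+1$ elements of $[s]$ are paired with indices outside $[q]\setminus[s]$.

Give $y_{ab}$ weight $1$ if $a\le s$ and $b>q$, weight $e\in\{1,2\}$ if
$a<b\le s$, and weight $0$ otherwise. This valuation has log discrepancy
$e\binom s2+s(n-q)$. Its value on $I_k$ is at least $s-r+1$ if $e=2$, and at
least $\lceil(s-r+1)/2\rceil$ if $e=1$. So the threshold is at most $c$.

\smallskip
\emph{Invariant valuations.} By equivariant resolution, the threshold is
computed by a $B$-invariant divisorial valuation $v$. Its center meets $V$. Put
$a_j=v(I_j)$ and $d_j=a_j-a_{j-1}\ge0$, with $d_0=0$.

Let $K(j)=\{q-j+1,\dots,q\}$, with $n$ added if $j$ is odd. It is the smallest
set with $|K\cap[q]|\ge j$ in the Bruhat order. So the $B$-translates of
$p_{K(j)}$ generate $I_j$, and $v(\Pf_{K(j)})=a_j$.

We use the Pfaffian identity \cite{Knu96}
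\[
    \Pf_K\Pf_{K'}=\sum_{i\in (K\triangle K')\setminus\{l\}}
    \pm\Pf_{K\triangle\{l,i\}}\Pf_{K'\triangle\{l,i\}},
    \qquad l\in K\triangle K'.
\]
Take $K=K(j+2)$, $K'=K(j-1)$ and $l=q-j-1$. Each of the three terms on the
right lies in $I_jI_{j+1}$. So $a_{j+2}+a_{j-1}\ge a_j+a_{j+1}$, that is,
\begin{equation}\label{eq:interlace}
    d_j\le d_{j+2}\qquad(1\le j\le q-2).
\end{equation}

\smallskip
\emph{A bound for the log discrepancy.} Let $f_1,\dots,f_N$ be functions on $V$
with non-zero Jacobian determinant $\Delta$. The form $\bigwedge df_i/f_i$ has
at most a simple pole along any divisor over $V$, so
\[
    A(v)\ge\sum_i v(f_i)-v(\Delta).
\]
We choose one function for each entry of the matrix, so that the Jacobian is
triangular. The contribution of an entry $x$ with function $f$ is then
$v(f)-v(\partial f/\partial x)$. We take the entries in the following order.
\begin{enumerate}
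\item The entries $x_{ab}$ with $a>q$, and the entries $x_{an}$ with $a\le q$.
    Use the entry itself. The former contribute at least $0$. Each of the $q$
    latter contributes at least $d_1$.
\item The entries $x_{ab}$ with $a<b\le q$, by decreasing $b$. Put $j=q-b+2$
    and use the Pfaffian of $\{a,b\}\cup K(j-2)$. It lies in $I_j$, and its
    derivative is $\pm\Pf_{K(j-2)}$. So each of these $q+1-j$ entries
    contributes at least $d_j+d_{j-1}$.
\item The entries $x_{ab}$ with $a\le q<b<n$, by decreasing $a$. Put $j=q+1-a$,
    and choose $i\in\{j-1,j\}$, $i\ge1$, with $d_i$ maximal. Use the Pfaffian
    of $\{a,b\}\cup K(i-1)$. It lies in $I_i$, and its derivative is
    $\pm\Pf_{K(i-1)}$. The contribution is at least $\max\{d_j,d_{j-1}\}$.
\end{enumerate}
Each function involves only its own entry and earlier ones. We obtain
\[
    A(v)\ge\Phi(d):=\sum_{j=1}^q(q+1-j)(d_j+d_{j-1})
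    +(n-q-1)\sum_{j=1}^q\max\{d_j,d_{j-1}\}.
\]

\smallskip
\emph{Lower bound.} It remains to show that $\Phi(d)\ge c\,(d_1+\dots+d_k)$.
Write $d$ as the sum of the indicator sequences of the sets
$\{j\mid d_j\ge y\}$, for $y\ge1$. Both sides are additive under this
decomposition, and each summand satisfies \eqref{eq:interlace}. So we may
assume that $d$ is a non-zero sequence of zeros and ones.

By \eqref{eq:interlace}, $d$ consists of $q-s$ zeros, followed by $z$ copies of
the pair $(1,0)$, followed by $s-2z$ ones, for some $s$ and $z$. Then
\[
    \Phi(d)=\binom s2+\binom{s-2z}2+s(n-q).
\]
If $s<r$, then $d_1+\dots+d_k=0$ and there is nothing to prove. Otherwise
\[
    d_1+\dots+d_k=\max\big\{\lceil(s-r+1)/2\rceil,\ s-z-r+1\big\}.
\]
If the first term is the maximum, the inequality follows from the second
fraction in the definition of $c$. If not, put $s'=s-z$, so that
$r\le s'\le q$. By convexity $\Phi(d)\ge2\binom{s'}2+s'(n-q)$, and the
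inequality follows from the first fraction, evaluated at $s'$.
\end{proof}

\end{document}
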